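\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Heat}{\mathsf{H}}
\newcommand{\Near}{\mathsf{N}}
\newcommand{\Prop}{\mathsf{P}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A maximal space for semilinear heat equations]{A maximal space of sign-changing initial data for semilinear heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

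\begin{abstract}
We study global solutions of
\[
\partial_tu-\Delta u=|u|^{b-1}u\quad\text{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=u_0,
\]
where $b>1+2/n$. Diebou and Phuc found a capacitary space $Z$ whose small elements generate global solutions, and proved a converse for nonnegative data and solutions. For $b>2$ we prove a converse with no sign condition: if $u_0$ remains global under all test function perturbations of $Z$-norm at most $\eta$, then $\|u_0\|_Z\le C(n,b,\eta)$. It follows that $Z$ is maximal, in the sense that no strictly weaker norm has the small data global existence property. This applies to the cubic equation in $\R^3$ considered by Y.~Meyer. We also show that the bound is false for $b=2$.
\end{abstract}

\maketitle

\section{Introduction}

The basic model for the competition between diffusion and a superlinear source is the Cauchy problem
\begin{equation}\label{CP}
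\begin{cases}
\partial_tu-\Delta u=F(u):=|u|^{b-1}u&\text{in }\R^n\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\R^n,
\end{cases}
\end{equation}
for a real function $u$. It has positive global solutions exactly when $b>1+2/n$ (see \cite{Fuj,Wei81}), and we assume this throughout. We put
\[
b'=\frac b{b-1},\qquad \alpha=\frac1{b-1},\qquad d=n-2\alpha>0 .
\]
For $u_0\in L^p(\R^n)$, $n(b-1)/2<p\le\infty$, we denote by $u[u_0]$ the maximal solution of \cite{Wei80,BC}. It is classical for $t>0$.

Global existence follows from the smallness of $u_0$ in various scale invariant spaces, for instance in $L^{n(b-1)/2}$ \cite{Wei81}, in Morrey spaces \cite{Sou}, or in Besov--Morrey spaces \cite{KY}. In the case $b=n=3$, Meyer \cite{Mey} asked how large a Banach space $\mathcal Z$ can be if it has the following property.

\smallskip
\noindent{\bf (M)} There is $\eta_0>0$ such that $u[u_0]$ is global whenever $u_0\in C_c^\infty(\R^n)$ and $\|u_0\|_{\mathcal Z}\le\eta_0$.
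\smallskip

\noindent
He was interested in norms that are small on oscillating functions. Such norms cannot be too weak. Brandolese and Cortez \cite{BCo} constructed Schwartz data that are small in $\dot B^{-2/3}_{9,q}(\R^3)$, $q>3$, and lead to blow-up; see also \cite{COW}.

Recently, Diebou and Phuc \cite{DP} obtained (M) for a space $Z$ containing the Lebesgue, Morrey and Besov--Morrey spaces above. For compact $E\subset\R^{n+1}$ let
\[
\capa(E)=\inf\iint\big(|\partial_t\chi|^{b'}+|D^2\chi|^{b'}\big)\,dxdt,
\]
where $\chi\in C_c^\infty(\R^{n+1})$, $0\le\chi\le1$, and $\chi=1$ near $E$. For functions on $\R^{n+1}_+=\R^n\times(0,\infty)$ set
\begin{gather*}
[\nu]=\sup_{E\subset\R^{n+1}_+}\frac1{\capa(E)}\iint_E|\nu|,\qquad \|w\|_Y=[\,|w|^b]^{1/b},\\
\|w\|_X=\|w\|_Y+\sup_{t>0}t^\alpha\|w(t)\|_\infty .
\end{gather*}
Then $Z$ consists of the $f\in\mathcal S'(\R^n)$ with $\|f\|_Z:=\|e^{t\Delta}f\|_Y<\infty$. By \cite[Theorems 1.1 and 4.9]{DP}, every small $u_0\in Z$ has a global solution in $X$, which is $u[u_0]$ if also $u_0\in L^p$. (For $p=\infty$ this identification holds because the Picard iterates stay bounded for a short time.) Conversely, a nonnegative datum with a nonnegative global solution belongs to $Z$. This converse builds on the work of Baras and Pierre \cite{BP} and Nguyen \cite{Ng}. Takahashi \cite{Tak} obtained a related two-sided criterion for bounded nonnegative data.

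These necessary conditions do not apply to oscillating data, so they do not decide whether $Z$ can be enlarged. The sign condition cannot simply be deleted: $\frac12\sin x_1$ generates a global solution and is not in $Z$. We replace it by a condition that holds for small data in any enlargement of $Z$.

\begin{definition}
Let $\eta>0$ and $n(b-1)/2<p\le\infty$. A datum $u_0\in L^p(\R^n)$, and its solution $u[u_0]$, are called $\eta$-stable if $u[u_0+f]$ is global for every $f\in C_c^\infty(\R^n)$ with $\|f\|_Z\le\eta$.
\end{definition}

No bound on the perturbed solutions is required, only that they do not blow up. Our main result is the following.

\begin{theorem}\label{main}
Let $b>\max\{2,1+\frac2n\}$ and $\eta>0$. There are $C,\varepsilon>0$, depending only on $n,b,\eta$, such that every $\eta$-stable datum $u_0$, of arbitrary sign and size, has the following properties.

{\rm(i)} $u_0\in Z$ and $\|u_0\|_Z+\|u[u_0]\|_X\le C$.

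{\rm(ii)} For every distribution $f$ with $\|f\|_Z\le\varepsilon$, the datum $u_0+f$ has a global mild solution $u[u_0]+w_f$, where $w_0=0$ and $\|w_f-w_g\|_X\le C\|f-g\|_Z$.
\end{theorem}

Together with \cite{DP}, this characterizes $Z$ for data of any sign: \emph{a function $u_0\in L^p$, $p>n(b-1)/2$, belongs to $Z$ if and only if $\lambda u_0$ is $\eta$-stable for some $\lambda,\eta>0$.} It also shows that every such function outside $Z$ can be made to blow up by adding a test function of arbitrarily small $Z$-norm. For Meyer's problem we obtain the following.

\begin{corollary}\label{maximal}
Let $b>\max\{2,1+\frac2n\}$ and let $\mathcal Z\subset\mathcal S'(\R^n)$ be a normed space with $Z\hookrightarrow\mathcal Z$. If $\mathcal Z$ satisfies {\rm(M)}, then the norms of $\mathcal Z$ and $Z$ are equivalent on $C_c^\infty(\R^n)$.

If {\rm(M)} holds for all $u_0\in\mathcal Z\cap L^\infty$, and the operators $e^{t\Delta}$, $t>0$, are uniformly bounded on $\mathcal Z$ and map it into $L^\infty$, then $\mathcal Z=Z$.
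\end{corollary}

No invariance or lattice property of $\mathcal Z$ is assumed. The corollary makes no assertion about spaces that do not contain $Z$. The hypothesis $b>2$ in Theorem \ref{main} cannot be relaxed to $b\ge2$.

\begin{theorem}\label{quad}
Let $b=2$ and $n\ge3$. There is $\eta>0$ such that the $\eta$-stable data in $C_c^\infty(\R^n)$ form an unbounded subset of $Z$.
\end{theorem}

\begin{remark}
Theorems \ref{main} and \ref{quad} settle the validity of the bound {\rm(i)} for all admissible $b\ge2$. This is the whole range $b>1+2/n$ when $n\le2$. The case $1+2/n<b<2$, $n\ge3$, is left open.
\end{remark}

The proof has two parts. In Section \ref{SecStable} we use perturbations of one sign to show that stable solutions decay at the self-similar rate and have a well behaved linearization. For nonnegative solutions, the idea that neighboring global solutions force boundedness goes back to \cite{BCMR}; see also \cite{QS}. The harmonic mean in Lemma \ref{linear} is a parabolic form of the cross-ratio estimates behind the Koebe principle of one-dimensional dynamics \cite{dMvS}.

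In Section \ref{SecOsc} we use oscillating perturbations. If a stable solution has capacitary norm $M\gg1$, we may perturb it at all places and scales by a relative amount $1/M$. This transfers mass from high to low frequencies, as in \cite{BCo,COW}. We show that the transfer is at least of order $M^{b-2}$, whereas stability keeps it bounded. The nondegeneracy needed here comes from products of exponentials, in the manner of Calder\'on \cite{Cal}. Theorem \ref{quad} is proved in Section \ref{SecQuad}.

We write $A\lesssim B$ for $A\le CB$, where $C$ depends only on $n,b$ and, in Sections \ref{SecStable} and \ref{SecOsc}, on $\eta$.

\section{Capacities and dyadic sequences}\label{SecCap}

\subsection{Parabolic potentials}
We write $z=(x,t)$, $\zeta=(y,s)$, $|z|=|x|+|t|^{1/2}$ and $\br z=1+|z|$. Functions on $\R^{n+1}_+$ are extended by zero. Let $\Gamma$ be the heat kernel and put
\[
\Heat\nu=\Gamma*\nu,\qquad \I\nu=|\cdot|^{-n}*\nu,\qquad \Near\nu(t)=\int_{t/8}^te^{(t-s)\Delta}\nu(s)\,ds .
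\]
Thus $\Near\nu\le\Heat\nu\lesssim\I\nu$ for $\nu\ge0$. The capacity is translation invariant, and a parabolic cylinder of radius $r$ has capacity $cr^d$. The following facts are contained in Theorem 2.2, Proposition 2.4, Corollary 4.3 and Lemmas 4.6 and 4.7 of \cite{DP}; see also \cite{MV,Ng}.

\begin{proposition}\label{known}
Let $\nu,h\ge0$. If $\I h\ge1$ on a compact set $E$, then $\capa(E)\lesssim\|h\|_{b'}^{b'}$. Moreover,
\begin{gather}
\iint(\I h)^{b'}\nu\lesssim[\nu]\,\|h\|_{b'}^{b'},\qquad
[\nu]^b\simeq\sup_{E\subset\R^{n+1}}\frac1{\capa(E)}\iint_E(\I\nu)^b,\label{trace}\\
\|e^{t\Delta}f\|_X\lesssim\|f\|_Z\lesssim\|f\|_{n(b-1)/2},\qquad
\|\Heat(|w|^b)\|_X\lesssim\|w\|_X^b.\label{Xest}
\end{gather}
\end{proposition}

In particular, for $\nu,\nu'\ge0$,
\begin{equation}\label{spread}
\|\I\nu\|_Y\lesssim[\nu],\qquad\text{and}\qquad \I\nu'\le\I\nu\ \Longrightarrow\ [\nu']\lesssim[\nu].
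\end{equation}

\subsection{Dyadic cubes}
A dyadic cube is written $Q=x_Q+\ell_QQ_0$, where $Q_0=[0,1)^n$. The boxes $W_Q=Q\times(\ell_Q^2/4,\ell_Q^2]$ partition $\R^{n+1}_+$. We set $\br z_Q=1+|z-(x_Q,0)|/\ell_Q$ and
\[
w^Q(x,t)=\ell_Q^{2\alpha}w(x_Q+\ell_Qx,\ell_Q^2t),\qquad
f_Q(x)=\ell_Q^{-2\alpha}f\Big(\frac{x-x_Q}{\ell_Q}\Big).
\]
Rescalings of this form preserve the equation, the norms of $X,Y,Z$, and $\eta$-stability. A nonnegative sequence $\sigma=(\sigma_Q)$ is identified with the function $\sum\sigma_Q\one_{W_Q}/|W_Q|$. This defines $[\sigma]$, and
\begin{equation}\label{Isigma}
\I\sigma(z)\simeq\sum_Q\sigma_Q\ell_Q^{-n}\br z_Q^{-n}.
\end{equation}

We use two fixed functions,
\[
\beta(x)=(1+|x|)^{-n-1/2},\qquad \kk(z)=\one_{\{t\ge2\}}\sup_{\zeta\in W_{Q_0}}\Gamma(z-\zeta),
\]
and we put $\kk_Q(z)=\ell_Q^{-n}\kk((x-x_Q)/\ell_Q,t/\ell_Q^2)$. The inequality $\frac{|x-y|^2}{t-s}\le\frac{|x-y'|^2}{t-s'}+\frac{|y-y'|^2}{s'-s}$, for $s<s'<t$, gives
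\begin{equation}\label{harnack}
\Gamma(z-\zeta)\ge c(n,r)\,\kk(z)\qquad\text{if }|y|\le r,\ 0\le s\le\tfrac18 .
\end{equation}
From this and a direct estimate,
\begin{equation}\label{beta}
\kk+\br z^{-n-1/2}\lesssim e^{t\Delta}\beta\lesssim\br z^{-n}.
\end{equation}
Since $\ell_Q^{-n}\br z_Q^{-n}\lesssim|z-\zeta|^{-n}$ for $\zeta\in\overline{W_Q}$, \eqref{spread} and \eqref{beta} yield
\begin{equation}\label{project}
\Big\|\sum_Q\nu(W_Q)\ell_Q^{-d}\beta_Q\Big\|_Z\lesssim[\nu],\qquad\text{where }\nu\ge0,\ \nu(W_Q)=\iint_{W_Q}\nu .
\end{equation}

Let $0<\theta<1$ and $N\ge(b+2)(n+3)$; these will be fixed in Section \ref{SecStable}. Put $\varpi=\br z^{-n-3}$ and
\[
D(w)^b=\iint|w|^bt^\theta\br z^{-N},\qquad D'(w)^b=\iint|w|^bt^{\theta/2}\br z^{1-N}.
\]
The ratio of the first weight to the second is at most $1$, and it tends to $0$ outside compact subsets of $\R^{n+1}_+$. An \emph{atom} is a function $f\in C_c^\infty(\R^n)$ with $|e^{t\Delta}f|\le\br z^{-2N}$. Any test function whose moments up to order $2N$ vanish is a multiple of an atom.

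\begin{lemma}\label{dyadic}
Let $b\ge2$ and let $Q$ range over the dyadic cubes with $\ell_Q\le1$ and $|x_Q|\le r$. The following hold with $C=C(n,b,\theta,N,r)$.

{\rm(a)} If $\sigma_Q=\ell_Q^dD'(w^Q)^b$, then $[\sigma]\le C\|\varpi w\|_Y^b$ and $\sum\sigma_Q\le C\|w\|_b^b$.

{\rm(b)} If $f=\sum c_Qf^{(Q)}_Q$ is a finite sum and each $f^{(Q)}$ is an atom, then $\|\varpi^{1-b}e^{t\Delta}f\|_Y^b\le C\,[(|c_Q|^b\ell_Q^d)]$.
\end{lemma}

\begin{proof}
We have $\br z\le C\br z_Q$ and $|z-\zeta|\le\ell_Q\br z_Q\br\zeta_Q$. Summing one generation at a time gives
\begin{equation}\label{sumQ}
\sum_Q(t/\ell_Q^2)^\gamma\br z_Q^{-n-3}\le C(n,\gamma),\qquad0<\gamma\le1 .
\end{equation}
In (a), $\sigma_Q=\iint|w(\zeta)|^b(s/\ell_Q^2)^{\theta/2}\br\zeta_Q^{1-N}d\zeta$, so \eqref{sumQ} gives the second bound. By \eqref{Isigma} and the two inequalities above, it also gives $\I\sigma\le C\,\I(|\varpi w|^b)$. Now apply \eqref{spread}.

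In (b), H\"older's inequality and \eqref{sumQ} with $\gamma=\alpha/2$ give
\[
|\varpi^{1-b}e^{t\Delta}f|^b\le C\sum_Q|c_Q|^b\ell_Q^d\cdot\ell_Q^{-n-2}(t/\ell_Q^2)^{-1/2}\br z_Q^{-N}.
\]
Since $\I(t^{-1/2}\br z^{-N})\le C\br z^{-n}$, the claim follows from \eqref{Isigma} and \eqref{spread}.
\end{proof}

The next lemma provides a test function that detects a sequence of large norm.

\begin{lemma}\label{test}
Let $\sigma$ be finitely supported with $0\le\sigma_Q\le K^b\ell_Q^d$, and suppose that $S=[\sigma]\ge S_0(n,b,K)$. Then there are a compact set $E\subset\R^{n+1}_+$, a continuous function $\mu\ge0$ with $\|\mu\|_Z\lesssim1$, a function $0\le h\le\one_E(e^{t\Delta}\mu)^{b-1}$, and a nonempty family $\mathcal G\subset\operatorname{supp}\sigma$ such that
\[
\sum_{Q\in\mathcal G}\sigma_Q\gtrsim S\capa(E),\qquad\text{and}\qquad
W_Q\subset E,\quad\iint h\,\kk_Q\gtrsim1\quad\text{for }Q\in\mathcal G .
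\]
\end{lemma}

\begin{proof}
Choose a compact $E_0$ such that $\nu=\sigma\one_{E_0}$ has total mass $S\mathfrak c$ with $\mathfrak c\ge\capa(E_0)/2>0$. Let $P=S^{-1}\sum\nu(W_Q)\kk_Q$. Then
\[
\Heat\nu-\Near\nu\le SP\lesssim\I\nu .
\]
By \eqref{trace} and duality, $\|\I\nu\|_b\lesssim S\mathfrak c^{1/b}$. Testing $(\partial_t-\Delta)\Heat\nu=\nu$ with functions admissible for $\capa(E_0)$ gives $\|\Heat\nu\|_b\gtrsim S\mathfrak c^{1/b}$. Since $\nu\lesssim K^bt^{-1-\alpha}$, we also have $\|\Near\nu\|_b^b\lesssim\|t\nu\|_b^b\lesssim K^{b(b-1)}S\mathfrak c$. Hence $\|P\|_b^b\simeq\mathfrak c$ if $S_0$ is large.

Let $h_0=P^{b-1}$ and $\omega_Q=\iint h_0\kk_Q$, so that $\omega_Q\lesssim\I h_0$ on $\overline{W_Q}$. Using \eqref{trace} again,
\[
\sum\nu(W_Q)\omega_Q=S\|P\|_b^b\gtrsim S\mathfrak c,\qquad\sum\nu(W_Q)\omega_Q^{b'}\lesssim S\mathfrak c .
\]
By H\"older's inequality there is $c_1\gtrsim1$ such that $\mathcal G=\{Q:\nu(W_Q)>0,\ \omega_Q\ge c_1\}$ satisfies $\sum_{\mathcal G}\sigma_Q\ge\sum_{\mathcal G}\nu(W_Q)\gtrsim S\mathfrak c$.

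Consider the open set $O=\{\I h_0>\tau\}$. Comparing any point with a nearest point of $O^c$, we see that $\I(h_0\one_{O^c})\le2^n\tau$ everywhere. So for a small $\tau\gtrsim1$ we have $\overline{W_Q}\subset O$ and $\iint_Oh_0\kk_Q>c_1/2$ for all $Q\in\mathcal G$. The same holds with a large compact set $E\subset O\cap\R^{n+1}_+$ in place of $O$, and $\capa(E)\lesssim\mathfrak c$ by Proposition \ref{known}. Take $h=h_0\one_E$ and $\mu=CS^{-1}\sum\sigma_Q\ell_Q^{-d}\beta_Q$, and use \eqref{beta} and \eqref{project}.
\end{proof}

\section{Stable solutions and perturbations of one sign}\label{SecStable}

In this section and the next, $b>2$, the number $\eta\in(0,1]$ is fixed, and ``stable'' means $\eta$-stable.

Let $u=u[v]$ be a global solution and set $V=F'(u)=b|u|^{b-1}$ and $\LL=\partial_t-\Delta-V$. Since $\|u(t)\|_\infty=O(t^{-n/(2p)})$ as $t\to0$, the function $\|V(t)\|_\infty$ is locally integrable on $[0,\infty)$. Thus the comparison principle holds, and $\LL$ has a fundamental solution with
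\[
\Gamma(z-\zeta)\le\Gamma_V(z,\zeta)\le\exp\Big(\int_s^t\|V(\tau)\|_\infty d\tau\Big)\Gamma(z-\zeta),\qquad0\le s<t .
\]
We write $\Prop f$ for the solution of $\LL w=0$, $w(0)=f$, and $\Heat_V\nu$ for the solution of $\LL w=\nu$, $w(0)=0$. For $T<\infty$, the map $w\mapsto\Heat(F(u+w)-F(u))$ is $C^2$ on $L^\infty(\R^n\times(0,T))$. By the implicit function theorem, $u[v+f]-u$ is a $C^2$ function of small $f\in L^\infty$ with values in that space. At $\lambda=0$,
\begin{equation}\label{derivs}
\partial_\lambda u[v+\lambda f]=\Prop f,\qquad\partial_\lambda^2u[v+\lambda f]=\Heat_V\big(F''(u)(\Prop f)^2\big).
\end{equation}

\begin{lemma}\label{decay}
There is $K=K(n,b,\eta)\ge1$ such that every stable solution satisfies $|u|\le Kt^{-\alpha}$.
\end{lemma}

\begin{proof}
By invariance it suffices to bound $u(0,1)$. Fix $0\le g\in C_c^\infty$ with $\|g\|_Z=1$. For $|\lambda|\le\eta$ let $w=u[v+\lambda g]$, let $\LL$ be the operator associated with $w$, and let $\phi=\partial_\lambda w$. On the cylinder $\overline{B_1}\times[\frac12,1]$ we have $\LL(t\phi)=\phi\ge e^{t\Delta}g\gtrsim1$.

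Take a cutoff $0\le\chi\le1$ that vanishes near the parabolic boundary of this cylinder, with $\chi(0,1)=1$. Since $\LL(w^2)=-(b-2)|w|^{b+1}-2|\nabla w|^2$, Young's inequality gives
\[
\LL(\chi^6w^2)\le-(b-2)\chi^6|w|^{b+1}+C\chi^4w^2\lesssim1 .
\]
By comparison, $\chi^6w^2\lesssim t\phi$. Thus $q(\lambda)=u[v+\lambda g](0,1)$ satisfies $q'\gtrsim q^2$ on $[-\eta,\eta]$. As $q$ is finite on this interval, $|q(0)|\lesssim1$.
\end{proof}

Put $\kappa=2bK^{b-1}$, so that $2V\le\kappa/t$, and fix
\[
N=(b+2)(n+3)+2b\kappa .
\]
Solutions of a heat equation with a potential bounded by $\kappa/t$ satisfy
\begin{equation}\label{prop}
|w(t)|\le(t/s)^\kappa e^{(t-s)\Delta}|w(s)|,\qquad0<s<t .
\end{equation}
This applies to stable solutions, to differences of two of them, and to $\Prop f$. Averaging \eqref{prop} over $s\in(t/4,t/2)$ and using H\"older's inequality, we get
\begin{equation}\label{point}
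\|w\|_X\lesssim\|w\|_Y,\qquad|w(z)|^b\lesssim D(w)^b\,t^{-1-\theta-n/2}\br z^N .
\end{equation}
By interior regularity, the stable solutions are equicontinuous on compact subsets of $\R^{n+1}_+$.

\begin{lemma}\label{linear}
Let $u$ be stable. For lower semicontinuous $\mu\ge0$ and measurable $\nu\ge0$,
\[
\|\Prop\mu\|_Y+[V\Prop\mu]\lesssim\|\mu\|_Z,\qquad\|\Heat_V\nu\|_Y+[V\Heat_V\nu]\lesssim[\nu].
\]
\end{lemma}

\begin{proof}
By homogeneity and monotone convergence we may assume that $\mu\in C_c^\infty$ and $\|\mu\|_Z=\eta$. The functions $w_\pm=\pm(u[v\pm\mu]-u)$ are positive and have initial value $\mu$. Since $F''$ is nondecreasing, Taylor's formula gives
\[
\LL w_+\ge\tfrac12F''(u)w_+^2,\qquad\LL w_-\ge-\tfrac12F''(u)w_-^2 .
\]
The harmonic mean $w=2w_+w_-/(w_++w_-)$ is a concave function of $(w_+,w_-)$, homogeneous of degree one. Therefore
\[
\LL w\ge\frac{2\,(w_-^2\LL w_++w_+^2\LL w_-)}{(w_++w_-)^2}\ge0,
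\]
and so $\Prop\mu\le w\le2w_+$.

Next we use the test function argument of \cite{BP,DP}. We have
\[
\rho:=(\partial_t-\Delta)w_+=F(u+w_+)-F(u)\gtrsim w_+^b+Vw_+ .
\]
If $\chi$ is admissible for $\capa(E)$, then
\[
\iint\rho\,\chi^{2b'}\lesssim\Big(\iint w_+^b\chi^{2b'}\Big)^{1/b}\Big(\iint|\partial_t\chi|^{b'}+|D^2\chi|^{b'}+|\nabla\chi|^{2b'}\Big)^{1/b'}.
\]
The Gagliardo--Nirenberg inequality gives $\iint|\nabla\chi|^{2b'}\lesssim\iint|D^2\chi|^{b'}$. Hence $[\rho]\lesssim1$, which proves the first estimate.

For the second, let $\zeta\in W_Q$. We have $\Gamma_V(z,\zeta)\lesssim\Gamma(z-\zeta)$ for $t\le2\ell_Q^2$. At $t=2\ell_Q^2$ this implies $\Gamma_V(z,\zeta)\lesssim\ell_Q^{-d}\Prop\beta_Q(z)$, by \eqref{beta}, and the latter bound persists for later times. Thus
\[
\Heat_V\nu\lesssim\Near\nu+\Prop\Big(\sum\nu(W_Q)\ell_Q^{-d}\beta_Q\Big).
\]
The last term is handled by \eqref{project} and the first estimate. Also $\|\Near\nu\|_Y\lesssim[\nu]$ by \eqref{spread}. Finally, the kernel of $\nu\mapsto V\Near\nu$ is at most
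\[
Cs^{-1}|z-\zeta|^{-n}(1+|z-\zeta|/\sqrt s)^{-3},
\]
which is a decreasing function of $|z-\zeta|$ with bounded integral in $z$. The average of $|z'-\cdot|^{-n}$ over any parabolic ball centered at $\zeta$ is $\lesssim|z'-\zeta|^{-n}$. Hence $\I(V\Near\nu)\lesssim\I\nu$, and \eqref{spread} gives $[V\Near\nu]\lesssim[\nu]$.
\end{proof}

These estimates improve themselves. Put $\Phi=\Prop\beta$, so that $\Phi\gtrsim\br z^{-n-1/2}$.

\begin{lemma}\label{improve}
There are $\theta\in(0,\frac1{2b})$, $q>b$ and $\omega\in L^1(0,\infty)$, depending only on $n,b,\eta$, such that every stable solution satisfies $|u|^{b-2}\Phi\le\omega(t)$. Moreover, for $f\in C_c^\infty$ and $T<\infty$,
\begin{equation}\label{higher}
\big\|\Prop|f|\big\|_{L^q(\{t<T\})}+\big\|t^{-\theta}\br z^{2N}\Prop|f|\big\|_{L^b(\{t<T\})}\le C(n,b,\eta,f,T).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\Phi=\sum_{j\ge0}(\tau\Heat_VV)^j\Phi$ be the solution with potential $(1+\tau)V$ and datum $\beta$. If $\tau\in(0,1)$ is small, Lemma \ref{linear} and \eqref{point} give $\|\tilde\Phi\|_X\lesssim1$. Let $\vartheta=\tau/(1+\tau)$, and let $\mu$ be continuous with $0\le\mu\le\beta$. By concavity, $\tilde\Phi^{1-\vartheta}(e^{t\Delta}\mu)^\vartheta$ is a supersolution for $\LL$, so it dominates $\Prop\mu$.

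With $\mu=\beta$ we obtain $|u|^{b-2}\Phi\lesssim t^{-1+\alpha\vartheta}(1+t)^{-n\vartheta/2}$. This is integrable because $\alpha<n/2$. With $\mu=c|f|$ and $q=b/(1-\vartheta)$ we obtain $(\Prop|f|)^q\le C\tilde\Phi^be^{-|x|}$ for $t<T$. The integral of $\tilde\Phi^b$ over any unit cylinder is $\lesssim1$. So H\"older's inequality gives \eqref{higher} with $\theta=\vartheta/(2b)$.
\end{proof}

From now on $\theta$ has this value.

\section{Stable solutions and oscillating perturbations}\label{SecOsc}

The \emph{amplitude} of a function $w$ is $a(w)=\sup_{W_{Q_0}}|w|$. Stable solutions have amplitude at most $K$. We show that a suitable atom produces mass of a definite sign. This happens at second order on a cube of small amplitude, and at first order along a chain of cubes of large amplitude.

\subsection{Cubes of small amplitude}
Since $\theta(b-2)<2$, H\"older's inequality gives, for measurable $\Omega\subset\R^{n+1}_+$,
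\begin{equation}\label{equi}
\iint_\Omega|w|^{b-2}\br z^{-N}\le D(w)^{b-2}\Big(\iint_\Omega t^{-\theta(b-2)/2}\br z^{-N}\Big)^{2/b}\lesssim D(w)^{b-2}.
\end{equation}
For an atom $f$ put
\[
\mathfrak m(w,f)=\iint F''(w)\,(e^{t\Delta}f)^2 .
\]
By \eqref{equi}, the functional $\mathfrak m(\cdot,f)$ is continuous under locally uniform convergence on $D$-bounded sets. On such sets it is also uniformly continuous with respect to $D$, because $|F''(s)-F''(s')|\le\epsilon|s|^{b-2}+C_\epsilon|s-s'|^{b-2}$ for every $\epsilon>0$.

\begin{lemma}\label{nondeg}
For every $A\ge1$ there are $\gamma>0$ and a finite set $\mathcal M$ of atoms with the following property. If $u$ is stable and $0<D(u)\le A\,a(u)$, then $|\mathfrak m(u,f)|\ge2\gamma\,a(u)^{b-2}$ for some $f\in\mathcal M$.
\end{lemma}

\begin{proof}
The functions $w=u/a(u)$ satisfy $|(\partial_t-\Delta)w|\le\kappa|w|/t$ and are locally uniformly bounded, by \eqref{point}. Their closure under locally uniform convergence is therefore compact, and its elements have $a(w)=1$ and $D(w)\le A$. By compactness it suffices to find, for each such $w$, an atom with $\mathfrak m(w,f)\ne0$.

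Suppose there is none, and let $G=F''(w)$. By polarization,
\[
\iint G\,e^{t\Delta}f_1\,e^{t\Delta}f_2=0
\]
for $f_i=\Delta^kg_i$, where $g_i\in C_c^\infty$ and $k\ge N$ is a fixed integer. By \eqref{equi} and density this extends to complex $g_i\in\mathcal S$. Hence it holds whenever $\hat f_i\in C_c^\infty(\R^n\setminus\{0\})$. Sums of tensor products are dense in $C_c^\infty((\R^n\setminus\{0\})^2)$. So for every $\Theta$ in that space, $G$ annihilates the rapidly decreasing function
\[
\iint e^{i(\xi+\xi')\cdot x-(|\xi|^2+|\xi'|^2)t}\,\Theta(\xi,\xi')\,d\xi\,d\xi' .
\]
Take
\[
\Theta=\hat g(\xi+\xi')\,\chi(|\xi|^2+|\xi'|^2)\,|\xi-\xi'|^{2-n},\qquad\hat g\in C_c^\infty(B_r),\quad\chi\in C_c^\infty(r^2,\infty).
\]
Using polar coordinates for $\xi-\xi'$, the function above becomes $c\,g(x)\int e^{-\lambda t}\chi(\lambda)d\lambda$ with $c\ne0$. Thus the Laplace transform of $t\mapsto\int G(x,t)g(x)dx$ vanishes for $\lambda>r^2$. Since such $g$ are dense in $\mathcal S$, we get $G=0$. This contradicts $a(w)=1$.
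\end{proof}

\begin{lemma}\label{second}
Let $f$ be an atom, $A\ge1$ and $\epsilon>0$. There are $C,T<\infty$ and $\delta\in(0,1)$ with the following property. Let $u$ be stable with $D(u)\le Aa$ for some $0<a\le\delta$, and let $\pm$ be the sign of $\mathfrak m=\mathfrak m(u,f)$. Then $w=\Heat_V(F''(u)(\Prop f)^2)$ satisfies
\[
|w|\le C\,\Prop|f|\quad\text{for }t>0,\qquad\pm w\ge|\mathfrak m|\,\Gamma-\epsilon a^{b-2}\Phi\quad\text{for }t\ge T .
\]
\end{lemma}

\begin{proof}
Constants may depend on $f$ and $A$; dependence on $T$ is indicated. Let $U=e^{t\Delta}f$ and $\phi=\Prop|f|\le C\Phi$, and let $r=\Prop f-U=\Heat(V\Prop f)$, so that $|r|\le2\phi$. By Lemma \ref{improve}, $|\LL w|\le C\omega(t)\phi$. Since $\LL(j(t)\phi)=j'(t)\phi$ for any function $j$, this gives $|w|\le C\phi$. We use the same barrier with $\Phi$ below.

Let $\|g\|_*=\int(1+|x|)^{n+1}|g|\,dx$. The heat semigroup is bounded in this norm for bounded times. By \eqref{prop}, the solution of $\LL e=0$, $e(T)=g$, satisfies
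\begin{equation}\label{star}
|e|\le C_T\|g\|_*\Phi\qquad\text{for }t\ge T+1 .
\end{equation}
By H\"older's inequality and \eqref{higher},
\begin{equation}\label{Vphi}
\iint_{t<T}\br z^{n+1}V\phi\le C_Ta^{b-1},\qquad\text{hence}\qquad\sup_{t\le T}\|r(t)\|_*\le C_Ta^{b-1}.
\end{equation}

For $t\ge1$, \eqref{point} gives $|u|\le Ca\br z^{N/b}$, so $|\LL r|=|VU|\le Ca^{b-1}t^{-2}\Phi$. Using \eqref{star} and \eqref{Vphi} with $T=1$, we get $|r|\le Ca^{b-1}\Phi$ for $t\ge2$. Consequently
\begin{equation}\label{late}
|\LL w|\le C|u|^{b-2}(U^2+r^2)\le Ca^{b-2}\big(t^{-2}+\omega(t)\big)\Phi\qquad\text{for }t\ge2 .
\end{equation}

Let $G=F''(u)U^2$. Then $\iint\br z^{3N}|G|\le Ca^{b-2}$ by \eqref{equi}, and $|G|\le Ca^{b-2}\br z^{-3N}$ for $t\ge1$. Use these two bounds on $\{|\zeta|>|z|/2\}$, and use $|\Gamma(z-\zeta)-\Gamma(z)|\lesssim|\zeta||z|^{-n-1}$ on the complement. For $t=T\ge2$ this gives
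\begin{equation}\label{e1}
|\Heat G-\mathfrak m\Gamma|\le Ca^{b-2}\br z^{-n-1}\le Ca^{b-2}T^{-1/4}\Phi .
\end{equation}
Moreover, $w-\Heat G=\Heat\big(Vw+F''(u)\,r\,(\Prop f+U)\big)$. So \eqref{Vphi}, H\"older's inequality and \eqref{higher} give
\begin{equation}\label{e2}
\|(w-\Heat G)(T)\|_*\le C_Ta^{b-1}+C_Ta^{b-2}\|r\|_{L^b(\{t<T\})}\le C_Ta^{b-2+c}
\end{equation}
for some $c>0$. In the last step we interpolated between the $L^1$ bound in \eqref{Vphi} and the $L^q$ bound in \eqref{higher}.

Now solve the equation for $w$ from time $T$. Since $V\ge0$, the datum $\Gamma(\cdot,T)$ evolves into a function that is at least $\Gamma$. By \eqref{star} and \eqref{late}--\eqref{e2}, for $t\ge T+1$,
\[
\pm w\ge|\mathfrak m|\Gamma-a^{b-2}\Big(CT^{-1/4}+C\int_T^\infty\omega+C_Ta^c\Big)\Phi .
\]
Choose $T$ large, then $\delta$ small, and replace $T$ by $T+1$.
\end{proof}

\subsection{Cubes of large amplitude}
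Below a cube of large amplitude there is always a smaller cube that satisfies the hypothesis of Lemma \ref{nondeg}.

\begin{lemma}\label{descent}
There is $A_0=A_0(n,b,\eta)$, and for each $\delta>0$ there is $L\ge\sqrt n$, with the following property. Given $B\ge1$ and $j_0\in\mathbb N$, there is $k$ such that for every stable $u$ with $a(u)\ge\delta$ and $D'(u)\le B$, some dyadic cube $R$ satisfies
\[
|x_R|\le L,\qquad k^{-1}\le\ell_R\le2^{-j_0},\qquad a(u^R)\ge k^{-1},\qquad D(u^R)\le A_0\,a(u^R).
\]
\end{lemma}

\begin{proof}
We first prove a lower bound. Let $u$ be any continuous function satisfying \eqref{prop}, $|u|\le Kt^{-\alpha}$, and $|u(x_0,t_0)|\ge\delta$ at some point of $\overline{W_{Q_0}}$. Let $s_j$ be the supremum of $|u(\cdot,4^{-j}t_0)|$ on the closed ball with center $x_0$ and radius $L_0\sum_{0\le i<j}2^{-i/2}$. By \eqref{prop},
\[
s_j\le4^\kappa s_{j+1}+C4^{\alpha j}\exp(-cL_0^22^j).
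\]
If $L_0$ is large in terms of $\delta$, iteration gives $s_j\ge4^{-\kappa j}\delta/2$ for all $j$. Put $L=4L_0+2\sqrt n+1$, $\chi(x)=(L-\sqrt n-|x|)_+$, $\chi_R=\sup_R\chi$, $N_1=N-n-3$, and
\[
e_j=\sum_{\ell_R=2^{-j}}\chi_R^{N_1}\,a(u^R)^b\ell_R^d,\qquad
\tilde e_j=\iint_{4^{-j-1}<t\le4^{-j}}\chi^{N_1}|u|^b\le e_j .
\]
Since $\chi\ge1$ on the balls above, we have shown that
\begin{equation}\label{lower}
e_j\ge(\delta/2)^b\,2^{-(2b\kappa+n+2)j}.
\end{equation}

Suppose now that the lemma fails for this $L$ and some $B,j_0$. Take a counterexample $u_k$ for each $k$, and pass to a locally uniform limit $u$. It satisfies \eqref{lower} and $D'(u)\le B$. The bound $D'(u_k)\le B$ implies $D(u_k^R)\to D(u^R)$ for each $R$. Hence
\begin{equation}\label{fail}
A_0\,a(u^R)\le D(u^R)\qquad\text{whenever }|x_R|\le L,\ \ell_R\le2^{-j_0}.
\end{equation}

Below, $C$ depends only on $n,b,\eta$, while $C'$ may also depend on $L,B,j_0$. We have
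\[
\sum_{\ell_R=2^{-j}}\chi_R^{N_1}\br z_R^{-N}\le C\chi(x)^{N_1}(1+2^j\sqrt t)^{n-N}\one_{\{t\le1\}}+C'2^{-jN_1}\br z^{-N}.
\]
For $|z|\le2L$ this follows from $\chi_R\le\chi(x)+C2^{-j}\br z_R$. For $|z|>2L$ it follows from $\br z_R\ge2^{j-1}|z|$, which holds when $\chi_R>0$. Multiply by $(4^jt)^\theta|u|^b$, integrate, and use \eqref{fail}. For $j\ge j_0$ we get
\[
A_0^be_j\le C\sum_{i\ge0}\min\big\{4^{\theta(j-i)},2^{-N_1(j-i)}\big\}\tilde e_i+C'2^{-(N_1-1)j}.
\]
Let $\lambda_j=\min\{2^{(N_1-2)j},\Lambda2^{-\theta j}\}$, where $\Lambda\ge1$. Then $\sum\lambda_j\tilde e_j<\infty$, because $D'(u)<\infty$. Also $\lambda_j/\lambda_i\le\max\{2^{(N_1-2)(j-i)},2^{\theta(i-j)}\}$. Therefore
\[
A_0^b\sum_{j\ge j_0}\lambda_je_j\le C\sum_{i\ge j_0}\lambda_i\tilde e_i+C',
\]
with constants independent of $\Lambda$. Choose $A_0^b=2C$, absorb the sum on the right, and let $\Lambda\to\infty$. This gives $e_j=O(2^{-(N_1-2)j})$. It contradicts \eqref{lower}, since $N_1-2>2b\kappa+n+2$.
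\end{proof}

If repeated use of this lemma does not reach a cube of small amplitude, the following one applies.

\begin{lemma}\label{chain}
Given $\delta,\epsilon>0$ and $L\ge\sqrt n$, there are $j_0,m\in\mathbb N$ with the following property. Let $P_0=Q_0,P_1,\dots,P_m$ be dyadic cubes with
\[
|x_{P_{i+1}}-x_{P_i}|\le L\ell_{P_i},\qquad\ell_{P_{i+1}}\le2^{-j_0}\ell_{P_i}.
\]
Then there are an atom $f$ and $\lambda>0$ such that $\Prop f\ge\lambda(\kk-\epsilon\Phi)$ for every stable $u$ with $a(u^{P_i})\ge\delta/2$, $0\le i<m$.
\end{lemma}

\begin{proof}
Fix $z$ with $t\ge2$, and let $\psi(\zeta)=\Gamma_V(z,\zeta)$ and $\ell_i=\ell_{P_i}$. For $L'>2L$ to be chosen, set
\[
I_i=\inf\{\psi(y,s):|y-x_{P_i}|\le L'\ell_i,\ 0\le s\le\ell_i^2\}.
\]
Take $j_0\ge2$ with $2^{-j_0}L'\le L$. The set defining $I_{i+1}$ then lies in
\[
\Omega_i=\{|y-x_{P_i}|\le2L\ell_i,\ 0\le s\le\ell_i^2/8\}.
\]
By \eqref{harnack}, $I_1\ge c_L\kk(z)$. By equicontinuity, $\iint_{W_{P_i}}V\ge c_\delta\ell_i^n$ for $i<m$. On $\Omega_i$, Duhamel's formula for the adjoint equation gives
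\begin{align*}
\psi(s)&=e^{(\ell_i^2-s)\Delta}\psi(\ell_i^2)+\int_s^{\ell_i^2}e^{(\tau-s)\Delta}(V\psi)(\tau)\,d\tau\\
&\ge\big(1-Ce^{-c(L'-2L)^2}+2c_1\big)I_i,
\end{align*}
where $c_1>0$ depends on $\delta$ and $L$ but not on $L'$. For large $L'$ we get $I_{i+1}\ge(1+c_1)I_i$.

Take $0\le\mu\in C_c^\infty$ supported in $P_m$ with $\int\mu=1$. Then $\Prop\mu\ge c_L(1+c_1)^{m-1}\kk$. Since $P_m\subset B_{3L}$, the moments of $\mu$ up to order $2N$ are bounded in terms of $L$. They are therefore matched by some $g\in C_c^\infty(B_1)$ with $|g|\le C_L\beta$. Choose $m$ with $c_L(1+c_1)^{m-1}\ge C_L/\epsilon$. Then $\Prop(\mu-g)\ge C_L\epsilon^{-1}(\kk-\epsilon\Phi)$, and a positive multiple of $\mu-g$ is an atom.
\end{proof}

\subsection{The capacitary bound}

\begin{theorem}\label{Ybound}
Every $2\eta$-stable solution $u=u[u_0]$ satisfies $\|u\|_Y\lesssim1$.
\end{theorem}

\begin{proof}
{\bf Step 1: normalization.} Let
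\[
M=\sup_{y\in\R^n}\|u\one_{(y+Q_0)\times(0,1]}\|_Y .
\]
This is finite. Indeed, $|u|\le C(u_0)e^{t\Delta}|u_0|$ for $t\le1$, and $u_0\in L^\infty+L^{n(b-1)/2}$. By \eqref{Xest}, both the heat extension of an $L^{n(b-1)/2}$ function and the indicator of a unit cylinder belong to $Y$.

It suffices to show that $M\lesssim1$, since this bound then applies to every rescaling of $u$. We may assume that $M\ge K$ and, after a translation, that $\|u\one_{Q_0\times(0,1]}\|_Y\ge M/2$. Summing over unit cylinders and using Lemma \ref{decay} for $t>1$, we get $\|\varpi u\|_Y\lesssim M$.

Put $a_Q=a(u^Q)\le K$ and $\sigma_Q=a_Q^b\ell_Q^d$, and write $\sigma|_{\mathcal F}$ for the restriction of $\sigma$ to a family $\mathcal F$. Since $|u|^b\le\sigma$, we have $[\sigma|_{\{Q\subset Q_0\}}]\ge(M/2)^b$. Let
\[
\mathcal T=\{Q\subset Q_0:\ 0<D'(u^Q)\le Aa_Q\}.
\]
By Lemma \ref{dyadic}(a), the other subcubes of $Q_0$ contribute $\lesssim A^{-b}M^b$. So we can fix $A\ge\max\{1,A_0\}$, depending only on $n,b,\eta$, such that $[\sigma|_{\mathcal T}]\gtrsim M^b$.

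\smallskip
{\bf Step 2: selection of cubes.} Let $\epsilon>0$ be a number depending only on $n,b,\eta$, which is specified in Step 4. Let $c_0>0$ satisfy $\Gamma\ge c_0\kk$. Choose, in this order:
\begin{itemize}
\item $\gamma$ and $\mathcal M$ from Lemma \ref{nondeg};
\item $T$ and $\delta$ from Lemma \ref{second}, for all $f\in\mathcal M$, with $A+1$ and $c_0\gamma\epsilon$ in place of $A$ and $\epsilon$;
\item $L$ from Lemma \ref{descent}, and then $j_0$ and $m$ from Lemma \ref{chain}.
\end{itemize}
Constants marked with a star may depend on these choices. They still depend only on $n,b,\eta$.

Given $Q\in\mathcal T$, set $P_0=Q$. As long as $i<m$ and $a_{P_i}>\delta$, apply Lemma \ref{descent} to $u^{P_i}$, and call the resulting cube $P_{i+1}$ in the original coordinates. By induction over these at most $m$ steps, $D'(u^{P_i})\le C_*$ and $\ell_{P_i}\ge c_*\ell_Q$, and $a_{P_i}\ge c_*$ for $i\ge1$.

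If $P_m$ is reached, we say that $Q$ is of \emph{type I}. We let $f^{(Q)}$ be the atom of Lemma \ref{chain} for the rescaled chain. Only finitely many rescaled chains can occur, so $\lambda\ge c_*$ in that lemma.

Otherwise the process stops at a cube $R=R(Q)$ with $0<a_R\le\delta$ and $D(u^R)\le Aa_R$. By Lemma \ref{nondeg} there is $f^{(R)}\in\mathcal M$ with $\pm\mathfrak m(u^R,f^{(R)})\ge2\gamma a_R^{b-2}$. We say that $R$ is of \emph{type II}$_\pm$, according to the sign. We have
\[
c_*\ell_Q\le\ell_R\le\ell_Q,\qquad|x_R-x_Q|\le2L\ell_Q,\qquad\sigma_R\ge c_*\sigma_Q,
\]
and so the map $Q\mapsto R(Q)$ is at most $C_*$-to-one. By \eqref{Isigma} and \eqref{spread}, replacing these cubes $Q$ by the cubes $R(Q)$ reduces the norm $[\,\cdot\,]$ by at most a factor $C_*$. Hence there is a finite family $\mathcal F$ of cubes, all of the same type, with
\[
S:=[\sigma|_{\mathcal F}]\ge c_*M^b .
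\]
For type I the sign $\pm$ below is $+$. We may assume that $S\ge S_0$, since otherwise $M\le C_*$. Let $E,\mu,h,\mathcal G$ be given by Lemma \ref{test} for $\sigma|_{\mathcal F}$. Note that $\|h\|_{b'}^{b'}\lesssim\capa(E)$.

\smallskip
{\bf Step 3: the perturbations.} For $\xi\in[-1,1]^{\mathcal G}$ set
\[
f_\xi=\tau\sum_{Q\in\mathcal G}\xi_Qa_Qf^{(Q)}_Q,\qquad u_\xi=u[u_0+f_\xi],\qquad\tau=c_*S^{-1/b}.
\]
By Lemma \ref{dyadic}(b) we can choose the constant in $\tau$ so that $\|\varpi^{1-b}e^{t\Delta}f_\xi\|_Y\le\eta$. In particular, every $u_\xi$ is stable. We claim that
\begin{equation}\label{close}
\|u_\xi-u\|_Y^b\lesssim M^{b-1}.
\end{equation}
Let $U=e^{t\Delta}f_\xi$, and let $V$ and $\Prop$ be associated with $u_{\lambda\xi}$, $0\le\lambda\le1$. Then
\[
\partial_\lambda F(u_{\lambda\xi})=V\Prop f_\xi=VU+V\Heat_V(VU).
\]
By Lemma \ref{linear} and H\"older's inequality, $[\partial_\lambda F(u_{\lambda\xi})]\lesssim[VU]\lesssim\|\varpi u_{\lambda\xi}\|_Y^{b-1}$. Since $|u_\xi-u|^b\lesssim|F(u_\xi)-F(u)|$, the number $B=\sup_\xi\|u_\xi-u\|_Y$ satisfies
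\[
B^b\lesssim\sup_\xi\|\varpi u_\xi\|_Y^{b-1}\lesssim(M+B)^{b-1}.
\]
The middle term is finite, because $u_\xi-u$ is bounded uniformly in $\xi$. As $M\ge1$, \eqref{close} follows.

Now define the $C^2$ function $J(\xi)=\iint h\,u_\xi$. With $P=e^{t\Delta}\mu$, and because $b\ge2$,
\[
h|u_\xi|\le\one_E|u_\xi|P^{b-1}\le\one_E\big(|u_\xi|^{b-1}P+P^b\big).
\]
Lemma \ref{linear}, applied to $u_\xi$, gives
\begin{equation}\label{Jbound}
|J(\xi)|\lesssim\capa(E).
\end{equation}

\smallskip
{\bf Step 4: a good cube.} Let $\Lambda\ge1$, and let $\xi$ maximize
\[
\pm J(\xi)-\frac\Lambda S\sum_{Q\in\mathcal G}\sigma_Q\xi_Q^2
\]
over $[-1,1]^{\mathcal G}$. Write $\tilde u=u_\xi$, and let $\Prop$ be associated with $\tilde u$. Put
\[
\omega_Q=\iint h\,\kk_Q,\qquad\Psi_Q=\ell_Q^{-d}\iint h\,\Prop\beta_Q .
\]
Let $\rho\in(0,1)$ be a small starred constant, which is specified in Step 5. We look for a cube $Q\in\mathcal G$ with
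\begin{equation}\label{good}
|\xi_Q|<1,\qquad\Psi_Q\le\Lambda,\qquad D((\tilde u-u)^Q)\le\rho a_Q,\qquad D((h^\alpha)^Q)\le\rho a_Q .
\end{equation}
Comparing with $\xi=0$ and using \eqref{Jbound}, we get $\sum\sigma_Q\xi_Q^2\lesssim\Lambda^{-1}S\capa(E)$. By H\"older's inequality, \eqref{project} and Lemma \ref{linear}, $\sum_{\mathcal G}\sigma_Q\Psi_Q\lesssim S\capa(E)$. So we can fix $\Lambda$, independently of $\epsilon$, such that the cubes violating one of the first two conditions carry at most half of $\sum_{\mathcal G}\sigma_Q$. Since $\omega_Q\gtrsim1$ on $\mathcal G$, we can then fix $\epsilon$ so that $\epsilon\Lambda\le\omega_Q/2$ on $\mathcal G$. Neither choice involves a starred constant.

We have $W_Q\subset E$ for $Q\in\mathcal G$. By Lemma \ref{dyadic}(a) and \eqref{close}, the cubes violating the third condition therefore have total $\sigma$-mass at most $C_*M^{b-1}\capa(E)$. By the same lemma, those violating the fourth have mass at most $C_*\|h\|_{b'}^{b'}\le C_*\capa(E)$. On the other hand, $\sum_{\mathcal G}\sigma_Q\ge c_*M^b\capa(E)$. So either $M\le C_*$, and we are done, or some $Q\in\mathcal G$ satisfies \eqref{good}. For this cube, maximality and $|\xi_Q|<1$ give
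\begin{equation}\label{maxcond}
|\partial_{\xi_Q}J|\le\frac{2\Lambda}S\sigma_Q,\qquad\pm\partial^2_{\xi_Q}J\le\frac{2\Lambda}S\sigma_Q .
\end{equation}

\smallskip
{\bf Step 5: conclusion.} We rescale to $Q$. From now on $V,\Prop,\Phi$ are associated with $\tilde u^Q$. Let $f=f^{(Q)}$ and $\hat h=((h^\alpha)^Q)^{b-1}$. Then $\iint\hat h\kk=\omega_Q$ and $\iint\hat h\Phi=\Psi_Q$, so
\[
\iint\hat h\,(\kk-\epsilon\Phi)\ge\omega_Q/2\gtrsim1 .
\]
By \eqref{derivs}, with $w=\Heat_V(F''(\tilde u^Q)(\Prop f)^2)$,
\[
\partial_{\xi_Q}J=\tau a_Q\ell_Q^d\iint\hat h\,\Prop f,\qquad\partial^2_{\xi_Q}J=\tau^2a_Q^2\ell_Q^d\iint\hat h\,w .
\]

Suppose that $Q$ is of type I. If $\rho$ is small, \eqref{good} and \eqref{point} give $a(\tilde u^{P_i})\ge\delta/2$ for $i<m$. By Lemma \ref{chain} and $a_Q\le K$, we get $\partial_{\xi_Q}J\ge c_*\tau\sigma_Q$. Now \eqref{maxcond} gives $S^{1-1/b}\le C_*$.

Suppose that $Q$ is of type II$_\pm$. Then $D(\tilde u^Q)\le(A+1)a_Q$. If $\rho$ is small, the uniform continuity and homogeneity of $\mathfrak m(\cdot,f)$ give $\pm\mathfrak m(\tilde u^Q,f)\ge\gamma a_Q^{b-2}$. By Lemma \ref{second},
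\[
\pm w\ge c_0\gamma a_Q^{b-2}(\kk-\epsilon\Phi)-C_*(\Prop|f|+\kk)\one_{\{t<T\}}.
\]
By H\"older's inequality, \eqref{higher} and \eqref{good},
\[
\iint_{t<T}\hat h\,(\Prop|f|+\kk)\le C_*D(\hat h^\alpha)^{b-1}\le C_*(\rho a_Q)^{b-1},
\]
where $C_*$ does not depend on $\rho$. Since $a_Q\le1$, for small $\rho$ we get $\pm\partial_{\xi_Q}^2J\ge c_*\tau^2\sigma_Q$. Now \eqref{maxcond} gives $S^{1-2/b}\le C_*$.

As $b>2$, in both cases $S\le C_*$. Hence $M\le C_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\eta\le1$. Let $u=u[u_0]$. Lemma \ref{decay} and Theorem \ref{Ybound}, with $\eta/2$ in place of $\eta$, give $\|u\|_X\lesssim1$. Since $e^{t\Delta}u_0=u-\Heat F(u)$, part (i) follows from \eqref{Xest}.

For (ii), Lemma \ref{linear} and the averaging argument behind \eqref{point} give $\|\Heat_V\nu\|_X\lesssim[\nu]+\sup_tt^{1+\alpha}\|\nu(t)\|_\infty$. The function $u+w$ is a mild solution with datum $u_0+f$ if
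\[
w=e^{t\Delta}f+\Heat_V\big(Ve^{t\Delta}f+\mathcal R(w)\big),\qquad\mathcal R(w)=F(u+w)-F(u)-Vw .
\]
We have $|\mathcal R(w)-\mathcal R(w')|\lesssim(|u|+|w|+|w'|)^{b-2}(|w|+|w'|)|w-w'|$. By (i) and H\"older's inequality, the right-hand side of the equation is a contraction on a small ball of $X$ when $\|f\|_Z\le\varepsilon$. It is also Lipschitz in $f\in Z$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maximal}]
Let $\|\cdot\|_{\mathcal Z}\le C_1\|\cdot\|_Z$. By (M), every $u_0\in C_c^\infty$ with $\|u_0\|_{\mathcal Z}\le\eta_0/2$ is $\eta_0/(2C_1)$-stable. Theorem \ref{main} and homogeneity give $\|u_0\|_Z\le C\|u_0\|_{\mathcal Z}$. Under the additional hypotheses, the same argument gives $\|e^{\tau\Delta}f\|_Z\le C\|f\|_{\mathcal Z}$ for all $f\in\mathcal Z$ and $\tau>0$. Let $\tau\to0$ and use Fatou's lemma.
\end{proof}

\section{The quadratic equation with large stable initial data}\label{SecQuad}

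Let $b=2$ and $n\ge3$, so that $\alpha=1$. The second order response to a perturbation is now bounded. We construct a periodic profile whose first order response vanishes. Let $\T=\R/2\pi\mathbb Z$, $\mathcal X=L^n(\T;L^2(0,\infty))$, and
\[
G(x,t)=\sum_{l\ge1\text{ odd}}\tanh(\pi l/2)\,e^{-l^2t}\sin lx .
\]
By the Hausdorff--Young inequality for Hilbert space valued functions, $G\in\mathcal X$.

\begin{lemma}\label{profile}
The function $|G|$ lies in the closure of $(\partial_t+\partial_x^2)C_c^\infty(\T\times(0,\infty))$ in $\mathcal X$.
\end{lemma}

\begin{proof}
On $(0,\pi)$, $G$ is the Dirichlet heat extension of
\[
\frac1{2\sin x}-\sum_{l\text{ odd}}\frac{2\sin lx}{e^{\pi l}+1}>0 .
\]
So $|G|$ is even and $\pi$-periodic, and equals $G$ on $(0,\pi)$. For even $k\ne0$,
\[
\int_0^\infty\!\!\int_0^\pi G\,e^{-k^2t}\cos kx\,dxdt=2\sum_{l\text{ odd}}\frac{l\tanh(\pi l/2)}{l^4-k^4}.
\]
To evaluate the sum, consider the meromorphic function
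\[
\frac{\lambda\tan(\pi\lambda/2)\tanh(\pi\lambda/2)}{\lambda^4-k^4}.
\]
Its only poles are $\pm l$ and $\pm il$ with $l$ odd, and each of these four has residue $-\frac2\pi\frac{l\tanh(\pi l/2)}{l^4-k^4}$. It is $O(j^{-3})$ on the boundary of the square with vertices $2j(\pm1\pm i)$, $j\in\mathbb N$. Hence the sum is zero. Thus $|G|$ is orthogonal to $e^{ikx-k^2t}$ for every integer $k\ne0$.

If an element of $\mathcal X^*$ annihilates $(\partial_t+\partial_x^2)C_c^\infty$, its Fourier coefficients have the form $c_ke^{-k^2t}$, and $c_0=0$ by square integrability. Its Fej\'er means converge to it in $\mathcal X^*$, so it annihilates $|G|$. The Hahn--Banach theorem completes the proof.
\end{proof}

We need two embeddings:
\begin{equation}\label{mixed}
\|w\|_Y\lesssim\|w\|_{L^n_xL^2_t},\qquad\|\operatorname{div}\phi\|_Z\lesssim\|\phi\|_n .
\end{equation}
The second follows from $\dot F^{-1}_{n,2}\hookrightarrow Z$; see \cite[Theorem 4.1]{DP}. For the first, let $\chi$ be admissible for $\capa(E)$. Write $\chi=\Gamma*(\partial_t-\Delta)\chi$ and note that $\|\Gamma(x,\cdot)\|_{L^2_t}=c|x|^{1-n}$. By the Hardy--Littlewood--Sobolev inequality, the projection $E'$ of $E$ onto $\R^n$ satisfies $|E'|^{1-2/n}\lesssim\capa(E)$. Now apply H\"older's inequality.

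\begin{lemma}\label{null}
For every $\delta>0$ there is $g\in\mathcal S(\R^n)$ with $\|g\|_Z\simeq1$ such that $U=e^{t\Delta}g$ satisfies
\[
\int_0^\infty\|U(t)\|_\infty dt\le\delta,\qquad\|\Heat(|U|e^{t\Delta}f)\|_X\le\delta\|f\|_Z\quad\text{for all }f\in Z .
\]
\end{lemma}

\begin{proof}
Fix a nonzero $\chi\in\mathcal S(\R^n)$ with $\chi\ge0$ and $\hat\chi$ supported in $B_1$. For $\varphi=O(e^{-t})$ on $\T\times(0,\infty)$, put $\varphi_\lambda(x,t)=\lambda\chi(x)\varphi(\lambda x_1,\lambda^2t)$. By \eqref{mixed},
\begin{equation}\label{philam}
\limsup_{\lambda\to\infty}\|\varphi_\lambda\|_X\lesssim\|\varphi\|_{\mathcal X}.
\end{equation}
Call a term \emph{negligible} if it is $O(e^{-\lambda^2t/2}(1+|x|)^{-n})$ uniformly for large $\lambda$. By \eqref{mixed}, such terms tend to $0$ in $X$.

Let $\epsilon>0$ and $G^\tau=G(\cdot,\cdot+\tau)$. By Lemma \ref{profile} there are $\tau\in(0,1)$ and $\psi\in C_c^\infty(\T\times(0,\infty))$ such that $\varphi=|G^\tau|-(\partial_t+\partial_x^2)\psi$ has $\|\varphi\|_{\mathcal X}\le\epsilon$. Below, $O(\cdot)$ may depend on $\tau$ and $\psi$. Set
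\[
g(x)=\lambda\chi(x)G(\lambda x_1,\tau).
\]
For large $\lambda$, the multiplier $e^{-t|\xi+\lambda le_1|^2}-e^{-t\lambda^2l^2}$ and each of its $\xi$-derivatives are $O(\lambda^{-1}e^{-\lambda^2t/2})$, uniformly in $|\xi|\le1$ and $l\ne0$. Hence $U-(G^\tau)_\lambda$ is negligible. It follows that $\int\|U\|_\infty dt=O(1/\lambda)$. For large $\lambda$ it also follows that $\|g\|_Z\lesssim1$ and $\|g\|_Z^2\gtrsim\iint_{B_1\times(0,1)}U^2\gtrsim1$. With $\Psi=\lambda^{-2}\psi_\lambda$, we have
\[
|U|=\varphi_\lambda+(\partial_t+\Delta)\Psi+\text{negligible terms}.
\]

Let $w=e^{t\Delta}f$ with $\|f\|_Z=1$. By \eqref{Xest}, $\|\Heat(w_1w_2)\|_X\lesssim\|w_1\|_X\|w_2\|_X$. So by \eqref{philam}, the first and the negligible terms contribute $\lesssim\epsilon+o(1)$ to $\|\Heat(|U|w)\|_X$. For the remaining term, the heat equation for $w$ gives
\[
\Heat\big(w(\partial_t+\Delta)\Psi\big)=w\Psi+2\Heat\operatorname{div}(w\nabla\Psi).
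\]
Clearly $\|w\Psi\|_X=O(1/\lambda)$. The field $w\nabla\Psi$ is supported where $t$ is comparable to $\lambda^{-2}$. It is $O(\lambda^2)$ pointwise and $O(1)$ in $L^2(\R^{n+1}_+)$. By interpolation,
\[
\int\|w\nabla\Psi(t)\|_n\,dt=O(\lambda^{-2/n}).
\]
By Minkowski's inequality and \eqref{mixed}, $\Heat\operatorname{div}(w\nabla\Psi)$ is $O(\lambda^{-2/n})$ in $Y$. It is $O(\lambda)$ pointwise for $t=O(\lambda^{-2})$, and $O(\lambda^{-2/n}t^{-1})$ for later times. So it tends to $0$ in $X$, uniformly in $f$. Choose $\epsilon$ small and then $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quad}]
Let $\eta\in(0,1)$ be small and $\Lambda\ge1$ arbitrary. Take $g$ and $U$ from Lemma \ref{null} with $\delta=\eta\Lambda^{-3}$. Put $V=2\Lambda|U|$, and define $\Heat_V$ as in Section \ref{SecStable}. Since $\int\|V\|_\infty dt\le2$, we have $|\Heat_V\nu|\le e^2\Heat|\nu|$.

Let $f\in L^\infty$ with $\|f\|_Z\le2\eta$. Then $\Lambda U+w$ is a mild solution with datum $\Lambda g+f$ if
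\begin{equation}\label{fixed}
w=e^{t\Delta}f+\Heat_V\nu+\Heat_V\mathcal R(w),
\end{equation}
where $\nu=\Lambda|U|e^{t\Delta}(\Lambda g+2f)$ and $\mathcal R(w)=F(\Lambda U+w)-F(\Lambda U)-Vw$. From $\Heat_V\nu=\Heat\nu+\Heat_V(V\Heat\nu)$ and Lemma \ref{null},
\[
\|\Heat_V\nu\|_X\lesssim\Lambda\|\Heat\nu\|_X\lesssim\Lambda^3\delta=\eta .
\]
Since $F'$ is Lipschitz, $|\mathcal R(w)-\mathcal R(w')|\le(|w|+|w'|)|w-w'|$. So if $\eta=\eta(n)$ is small, the right-hand side of \eqref{fixed} is a contraction on a ball of $X$, whatever the value of $\Lambda$. The iterates starting from $0$ stay bounded on a short time interval. The resulting global solution is therefore bounded, and so it is $u[\Lambda g+f]$.

By \eqref{Xest} there is $u_0\in C_c^\infty$ with $\|u_0-\Lambda g\|_Z\le\eta$. This datum is $\eta$-stable, and $\|u_0\|_Z\ge c\Lambda-\eta$.
\end{proof}

\end{document}
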